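\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}{Condition}
\newcommand{\RR}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fW}{\mathfrak W}
\newcommand{\bF}{\mathbf F}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Hf}{H^{\mathrm f}}
\newcommand{\ph}{\mathrm{ph}}
\newcommand{\bnd}{\mathrm{bnd}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
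\newcommand{\dG}{\mathrm d\Gamma}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Asymptotic completeness at all energies for the translation
invariant massive Nelson model in dimensions $d\ge7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove asymptotic completeness for the translation invariant massive
Nelson model with ultraviolet cutoff in space dimension $d\ge7$. The
energy, the total momentum and the coupling strength are arbitrary, so
any number of asymptotic bosons may occur. We also show that the fiber
Hamiltonians have no singular continuous spectrum at any non-zero total
momentum. The proof needs no Mourre estimate and no information about the
mass shells of the dressed electron. Dimensions $d\le6$ are not covered.
\end{abstract}

\tableofcontents

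\section{Introduction}

Asymptotic completeness (AC) holds at all energies and couplings for a
confined particle interacting with a massive Bose field \cite{DG}. Much
less is known if the particle, called the electron, is free to move.
Fr\"ohlich, Griesemer and Schlein \cite{FGS} treat weak coupling and low
energy, and G\'erard, M{\o}ller and Rasmussen \cite{GMR} impose a number
cutoff. For the full model at arbitrary coupling, Dybalski and M{\o}ller
\cite{DM} proved AC below the two-boson threshold, using the Mourre
estimate of \cite{MR}. They left higher energies as an open problem.
There the electron can bounce between several bosons, and one faces a
many-body problem with unknown, non-quadratic dispersion relations. See
\cite{BS,So} for three-body problems of this kind.

In this paper we remove the energy restriction for the massive Nelson
model in dimension $d\ge7$. We show that the wave operators are unitary
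from $\cH_\bnd\otimes\cF$ onto the whole Hilbert space. Here $\cF$ is the
Fock space of asymptotic bosons and $\cH_\bnd$ consists of all dressed
electron states, isolated or embedded.

Let us describe the strategy. As in \cite{DG}, the task is to show that a
state without outgoing bosons is bound. We must exclude that the electron
keeps emitting bosons and catching them after long flights. To catch a
fast boson the electron has to move, so we study its velocity $v$ while
$n$ bosons are in flight. This leads to the form
\begin{equation}\label{intro}
\la\bF',R(P,z)\,v\,R(P,z)\bF\ra=-\nabla_P\la\bF',R(P,z)\bF\ra ,
\end{equation}
where $R(P,z)$ is the resolvent of the system with $n$ additional free
bosons at total momentum $P$. The vector $\bF$ describes the emission of
one of them, and $\bF'$ the absorption of one of them. Flights of
duration $1/\eta$ are measured by the difference of \eqref{intro} at
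$z=E+i\eta$ and $z=E+2i\eta$. Theorem~\ref{key} says that this difference
is small. Its proof has three ingredients.

First, an alternating sum over further bosons in flight cancels
everything except a Hilbert--Schmidt part. This is a Fock space version
of the connected kernels of Weinberg and van Winter \cite{We,vW}. Each
further boson costs energy, so we obtain a downward induction on $n$. The
dimension needed does not grow in this induction.

Second, for a rotation covariant Hilbert--Schmidt operator the amplitude
of a displacement $x$ is $O(|x|^{-(d-1)/2})$, by the radial lemma of
Strauss \cite{St}. This replaces the dispersive bound between different
interactions of Iorio and O'Carroll \cite{IO}. It implies that
\eqref{intro} hardly depends on $P$.

Third, $\Im\la\bF,R(P,z)\bF\ra$ is non-negative and small. If its
gradient is almost constant, the gradient must be small. The argument
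fails for clusters of total momentum zero, and we split these off by an
almost conserved projection.

The natural conjecture is AC at all energies in every dimension, in
particular for $d=3$. We do not prove it. The assumption $d\ge7$ is used
in Lemma~\ref{slow}, and for $d\le4$ we expect threshold resonances to
invalidate Theorem~\ref{key} itself. The theorem of \cite{DM} also covers
low dimensions and more general bosons, including the polaron, and in
those cases it is not contained in ours.

Section~\ref{prelim} contains the model and the results.
Section~\ref{velocity} proves the estimate on \eqref{intro}, and
Section~\ref{propagation} turns it into propagation estimates. In
Section~\ref{vacua} we identify the asymptotic vacua in each fiber, and
in Section~\ref{wave} we prove AC. Technical lemmas are proved in the
appendices.

\section{Preliminaries and Results}\label{prelim}

\subsection{Hamiltonian}

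Let $\fh=L^2(\RR^d)$ and let $\cF$ be the symmetric Fock space over
$\fh$, with vacuum $|0\ra$ and number operator $N$. Put
$H_\ph=\dG(\omega)$, $P_\ph=\dG(k)$ and $\phi(h)=a^*(h)+a(h)$. On
$\cH=L^2(\RR^d_y)\otimes\cF$ we consider
\[
H=\Omega(-i\nabla_y)+H_\ph+\phi(G_y),\qquad G_y(k)=e^{-ik\cdot y}G(k).
\]

\begin{condition}\label{cond}
We have $d\ge7$ and $\omega(k)=\sqrt{k^2+m^2}$ with $m>0$. The function
$\Omega\in C^2(\RR^d)$ is radial and non-negative, with bounded second
derivatives. The coupling function $G$ is a radial Schwartz function.
\end{condition}

This condition is assumed throughout. It allows $\Omega(p)=p^2/2$ and
$\Omega(p)=\sqrt{p^2+1}$, and it does not restrict the size of $G$. It
implies $|\nabla\Omega|^2\le C\Omega$. We will use the Klein--Gordon
decay estimate
\begin{equation}\label{disp}
\sup_x|x|^l\Big|\int e^{ik\cdot x-it\omega(k)}h(k)\,dk\Big|
\le C\la t\ra^{l-d/2},\qquad h\in\mathcal S(\RR^d),\ l\in\mathbb N_0.
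\end{equation}
See \cite[Section 7.2]{Ho} for $l=0$. The other cases follow by
integration by parts.

The Lee--Low--Pines transformation diagonalizes the total momentum
$-i\nabla_y+P_\ph$ and turns $H$ into $\int^\oplus H(P)\,dP$, where
\[
H(P)=\Omega(P-P_\ph)+H_\ph+\phi(G)\ge\Sigma_0:=\inf\sigma(H)
\]
acts on $\cF$, cf.\ \cite[Section 2.1]{DM}. The space of bound states is
$\cH_\bnd=\int^\oplus\one_{\rm pp}(H(P))\cF\,dP$.

\subsection{Extended Hamiltonians}

On $\cH\otimes\cF$ let $H^{\rm ex}=H\otimes1+1\otimes H_\ph$. Its fibers
with $n$ free bosons act on $\cF_n=L^2(\RR^{nd};\cF)$, where we do not
symmetrize the variables $k_1,\dots,k_n$. We set
\[
H_n(P)=H\big(P-\textstyle\sum k_j\big)+\sum\omega(k_j),\qquad
R(P,z)=(H_n(P)-z)^{-1},\qquad v=\nabla_PH_n(P).
\]
Let $\Hf_n$ be $H_n$ with $G=0$, so that $|v|^2\le C\Hf_n$. We often
suppress $P$. A function $X(p,E)$ with values in operators on $\cF$ acts
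on $\cF_n$, at total momentum $P$ and energy $E$, as
\begin{equation}\label{action}
X\big(P-\textstyle\sum k_j,\ E-\sum\omega(k_j)\big).
\end{equation}

Define $A:\cF_n\to\cF_{n+1}$ by
$(A\Phi)(k_1,\dots,k_{n+1})=a(k_{n+1})\Phi(k_1,\dots,k_n)$. It
intertwines the operators $\Hf_n$, and also the operators $v$. Moreover
$\|A^s\Phi\|^2=s!\,\la\Phi,\binom Ns\Phi\ra$.

Fix a radial $\chi\in C_0^\infty(\RR^d\setminus\{0\})$ with
$0\le\chi\le1$, and put $g=\chi G$ and $A_\chi=\chi(k_1)A$ on $\cF$. Let
$G_j:\cF_{n-1}\to\cF_n$ insert the factor $g(k_1)$ if $j=1$, and the
factor $G(k_j)$ if $j\ge2$. The pull-through formula reads
\begin{equation}\label{pull}
A_\chi H(P)=H_1A_\chi+G_1,\qquad AH_n=H_{n+1}A+G_{n+1}\quad(n\ge1).
\end{equation}
We write $\|\Phi\|_{(\lambda)}=\|e^{\lambda N}\Phi\|$. The following
lemma is proved in Appendix~\ref{appA}.

\begin{lemma}\label{energy}
Let $\lambda\ge0$ and $\Re z\le E_0$. Uniformly in $n$, $P$ and $z$,
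\[
\|(\Hf_n+1)^{1/2}\Phi\|_{(\lambda)}
\le C\big(\|\Phi\|+\|(H_n-z)\Phi\|_{(\lambda)}\big),\qquad
\|e^{\lambda N}\one(H(P)\le E_0)\|\le C .
\]
\end{lemma}

\subsection{Results}

Let $I\big(\psi\otimes a^*(h_1)\cdots a^*(h_n)|0\ra\big)
=a^*(h_1)\cdots a^*(h_n)\psi$ be the scattering identification. It is
denoted by $\check\Gamma(1,1)^*$ in \cite{DM}.

\begin{theorem}\label{main}
Assume Condition~\ref{cond}. The limits
\[
W^\pm\Psi=\lim_{t\to\pm\infty}e^{itH}Ie^{-itH^{\rm ex}}\Psi
\]
exist for all $\Psi\in\cH_\bnd\otimes\cF$ of bounded energy. They extend
to unitary operators $W^\pm:\cH_\bnd\otimes\cF\to\cH$ which intertwine
energy and momentum. In particular the scattering operator $(W^+)^*W^-$
is unitary.
\end{theorem}

\begin{theorem}\label{nosc}
Assume Condition~\ref{cond}. Then $\sigma_{\rm sc}(H(P))=\emptyset$ for
every $P\ne0$.
\end{theorem}

Below the two-boson threshold, and for analytic $\Omega$, these
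statements are due to \cite{DM} and \cite{MR}, respectively.

\section{The velocity of the electron}\label{velocity}

In this section $\eta>0$ is small and
\[
E\le E_0,\qquad|P|\le\Lambda,\qquad\tfrac2d<\alpha<\tfrac2{d-1}.
\]
We call $E_0,\Lambda,\alpha$ the \emph{parameters}. A function
$\eps(\eta)$ is \emph{negligible} if it is $O(|\log\eta|^{-b})$ for every
$b$. Then $\sum_{l\ge0}\eps(2^{-l}\eta)$ is negligible too. Constants
$C,c>0$ and negligible functions $\eps$ may depend on the parameters and
on $\chi$, and may change from line to line. Note that
\begin{equation}\label{small}
\eta^{-1}\delta^{d/2}=O(\eta^c)\qquad\text{if }\delta\le2\eta^\alpha .
\end{equation}

\subsection{Clusters of small momentum}

Let $Z_\delta(p)$ be the projection in $\cF$ onto the momentum
configurations $(\ell_1,\dots,\ell_N)$ such that
$|p-\sum_{b\in\mathcal B}\ell_b|\le\delta$ for some, possibly empty, set
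$\mathcal B\subset\{1,\dots,N\}$. In such a configuration the electron
and the bosons outside $\mathcal B$ have small total momentum. On $\cF_n$
we put
\[
Z=Z_\delta\big(P-\textstyle\sum_ik_i\big),\qquad
Z^j=Z_\delta\big(P-\sum_{i\ne j}k_i\big),
\]
and on $\cF_1$ also $\tilde Z=\max(Z,Z^1)$. We call $\delta$ the
\emph{radius} and $P$ the \emph{centre}. These projections commute with
$N$, $v$, $\Hf_n$ and each other.

\begin{lemma}\label{Z}
\textup{(a)} $Z^jG_j=G_jZ$ and $ZA=ZAZ$. On $\cF$ we have
$AZ=\tilde ZA$.

\textup{(b)} $\|ZG_jF\|_{(\lambda)}$ and, for $i\neq j$,
$\|Z^iG_jF\|_{(\lambda)}$ are at most
$C\delta^{d/2}\|F\|_{(\lambda+1)}$.

\textup{(c)} Let $Z'$ be one of these projections, with any centre, and
let $\varphi\in C_0^\infty(\RR)$. Then
\[
\|[H_n,Z']\Phi\|_{(\lambda)}
+\eta\,\big\|[\varphi((H_n-E)/\eta),Z']\Phi\big\|_{(\lambda)}
\le C\delta^{d/2}\|\Phi\|_{(\lambda+1)}.
\]
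The constants do not depend on $n$.
\end{lemma}

\begin{proof}
A set $\mathcal B$ either contains the annihilated boson or not, so
\[
a(k)Z_\delta(p)=\max\big(Z_\delta(p),Z_\delta(p-k)\big)a(k).
\]
This and the definitions give (a). Counting subsets gives
$\int|G(k)|^2Z_\delta(p-k)\,dk\le C2^N\delta^d$, hence (b). By the
Cauchy--Schwarz inequality, the same two facts give
$\|[a(G),Z_\delta(p)]\Phi\|\le C\delta^{d/2}\|2^{N/2}N^{1/2}\Phi\|$.
Together with its adjoint this bounds $[H_n,Z']$. The other commutator is
bounded by the Helffer--Sj\"ostrand formula, since Lemma~\ref{energy}
gives
$\|R(z)\Phi\|_{(\lambda)}\le C|\Im z|^{-1}\|\Phi\|_{(\lambda)}$ for
$|\Im z|\le1$.
\end{proof}

\subsection{Sources}

\begin{definition}
A \emph{source} of level $n\ge1$ is a tuple $F=(F_1,\dots,F_n)$ in
$\cF_{n-1}$. We write
\[
\bF=\sum_jG_jF_j,\qquad
[F]_{P,z}=\sum_j\|F_j\|_{(\lambda)}+\|R(P,z)\bF\| ,\qquad
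[F]=[F]_{P,E+i\eta}.
\]
The source is \emph{regular} at scale $\eta$ if $ZF_j=0$ for all $j$,
where $Z$ has radius $\eta^\alpha$ and centre $P$.
\end{definition}

Upper bounds in terms of $[F]$ are asserted for some sufficiently large
$\lambda\geq 2$, depending on the parameters. The norm $[F]_{P,z}$ is
invariant under $z\mapsto\bar z$ and decreases in $|\Im z|$. It grows at
most by a factor $1+|z-z'|/|\Im z'|$ when $z$ is replaced by $z'$. Put
\[
V(P,z)=R(P,z)vR(P,z)=-\nabla_PR(P,z),\qquad
D_\eta=V(P,E+i\eta)-V(P,E+2i\eta).
\]
Let $z=E\pm i\eta$ and $\Phi=R(P,z)\bF$. By Lemma~\ref{energy},
$\|(\Hf_n+1)^{1/2}\Phi\|_{(\lambda)}\le C[F]$. The resolvent identity
then gives, uniformly in $n$,
\begin{align}
\|R(P+q,z)\bF-\Phi\|&\le C|q|\eta^{-1}[F], &&|q|\le1,\label{twist}\\
|\la\bF',(V(P+q,z)-V(P,z))\bF\ra|&\le C|q|\eta^{-1}[F][F'],
&&|q|\le\eta .\label{twist2}
\end{align}
By \eqref{pull}, $(H_{n+s}-z)A^s\Phi=\bF^s$, where the source $F^s$ of
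level $n+s$ is given by
\begin{equation}\label{Fs}
F^s_j=A^sF_j\quad(j\le n),\qquad F^s_j=-A^{s-1}\Phi\quad(j>n).
\end{equation}
Raising $\lambda$ by one on the right-hand side, we have
\begin{equation}\label{sumFs}
\sum_{s\ge0}[F^s]^2/s!\le C[F]^2 .
\end{equation}

The main estimate of the paper is the following.

\begin{theorem}\label{key}
If $F,F'$ are sources of level $n$ which are regular at scale $\eta$,
then
\[
|\la\bF',D_\eta\bF\ra|\le\eps(\eta)[F][F'].
\]
\end{theorem}

For arbitrary sources it implies that only diagonal terms survive.

\begin{lemma}\label{split}
For each $j$ let $Z_j$ denote $Z$ with radius $2\eta^\alpha$ and a centre
within distance $\eta^\alpha$ of $P$.

\textup{(a)} $\|R(E+i\eta)G_jZ_jF_j\|\le C[F]$, uniformly in $n$.

\textup{(b)} If Theorem~\ref{key} holds at level $n$, then for all
sources of level $n$
\[
\la\bF',D_\eta\bF\ra=\sum_j\la G_jZ_jF'_j,D_\eta G_jZ_jF_j\ra
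+O\big(\eps(\eta)[F][F']\big).
\]
\end{lemma}

\begin{proof}
Let $z=E\pm i\eta$ or $E\pm2i\eta$, and give $Z^j$ the radius and centre
of $Z_j$. Apply $H_n-z$ to $Z^jR(z)\bF$. Lemma~\ref{Z} and \eqref{small}
show that
\begin{equation}\label{Zj}
Z^jR(z)\bF=R(z)G_jZ_jF_j+O(\eta^c[F]),
\end{equation}
which proves (a). Split $F$ into the $n$ sources with single component
$Z_jF_j$ and a regular remainder, and split $F'$ likewise. By \eqref{Zj},
applied to each piece, $R(z)$ maps the $j$-th piece into the range of
$Z^j$ and all other pieces into its kernel, up to $O(\eta^c[F])$. Since
$Z^j$ commutes with $v$, the cross terms are $O(\eta^c[F][F'])$.
Theorem~\ref{key} applies to the two remainders.
\end{proof}

\subsection{Hilbert--Schmidt symbols}

Put $\Lambda'=\Lambda+|E_0|+|\Sigma_0|+1$. Since $\omega(k)\ge|k|$, we
have $H_{n+s}\ge E+1$ for all $s\geq 0$ wherever
$|P-\sum_{j\le n}k_j|>\Lambda'$. For an operator-valued function $u(p)$
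let $\|u\|_\HS^2=\int\Tr u(p)^*u(p)\,dp$. Let $\mu$ be Lebesgue measure
on $[0,\infty)$ plus a unit mass at zero. For
$X(p,E)=\int e^{i\tau E}X_\tau(p)\,d\mu(\tau)$ define
\[
\|X\|_\op=\int\sup_p\|X_\tau(p)\|\,d\mu,\qquad
\|X\|_\HS=\int\|X_\tau\|_\HS\,d\mu,\qquad
\|X\|_\fW=\|X\|_\op+\|X\|_\HS .
\]
Multiplication by $Y$ increases each norm at most by the factor
$\|Y\|_\op$, and the resolvent $(H(p)-E-i\eta)^{-1}$ has op-norm
$1/\eta$.

We call $X$ a \emph{symbol} if $\|X\|_\fW<\infty$, if it vanishes for
$|p|>\Lambda'$, and if it is covariant:
$X_\tau(Op)=\Gamma(O)X_\tau(p)\Gamma(O)^*$ for $O\in\mathrm O(d)$. We
also admit $d$-tuples which transform as vectors, like $v$. Symbols act
on $\cF_n$ by \eqref{action}.

We use the following scales:
\begin{equation}\label{scales}
M=|\log\eta|^{1/3},\qquad\eta_l=2^l\eta,\qquad z_l=E+i\eta_l,\qquad
\tfrac12M\le-\log\eta_L\le2M .
\end{equation}
Here $L$ is any integer satisfying the last condition. Note that
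$\sum_{l<L}\eps(\eta_l)$, $\eta_L$ and $e^{-M}$ are negligible in $\eta$,
while $e^{CM^2}=\eta^{-o(1)}$. The next two lemmas are proved in
Appendix~\ref{appB}.

\begin{lemma}\label{connected}
Form $F^s$ with $z=z_0$ and $F'^s$ with $z=\bar z_0$. There is a symbol
$X^0$, independent of $P$ and the sources, such that
$\|X^0\|_\fW\le e^{CM^2}$ and
\[
\sum_{s\ge0}\frac{(-1)^s}{s!}\sum_{0\le l<L}
\la\bF'^s,D_{\eta_l}\bF^s\ra
=\la\bF',R(z_0)X^0R(z_0)\bF\ra+O\big(\eps(\eta)[F][F']\big).
\]
\end{lemma}

\begin{lemma}\label{slow}
Let $X$ be a symbol and let $F,F'$ be regular at scale $\eta$, of fixed
level, with $[F],[F']\le1$. Let $h(q)=\la\bF',R(z_0)XR(z_0)\bF\ra$, with
all operators taken at total momentum $P+q$. Then, for some $c>0$,
\[
|h(q)-h(0)|\le C\|X\|_\fW\,\eta^{c-1}|q|\qquad
\text{for }|q|\le\tfrac12\eta^{1-c}.
\]
\end{lemma}

\subsection{Proof of Theorem~\ref{key}}

Let $|P_*-P|\le\eta^\alpha$. For $f,f'\in\cF_{n-1}$ and $j\le n$ put
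\[
\cN^s_{l,j}(f',f)=\la G_jZA^sf',D_{\eta_l}G_jZA^sf\ra ,
\]
where $Z$ has radius $2\eta_l^\alpha$ and centre $P_*$. We prove
Theorem~\ref{key} together with the following statement.

\begin{proposition}\label{decomp}
Given $n$, $\eta$ and $L$, there is a symbol $X$, independent of $P$ and
$P_*$, with $\|X\|_\fW\le e^{CM^2}$, such that for all sources of level
$n$
\begin{multline}\label{identity}
\sum_{0\le l<L}\Big(\la\bF',D_{\eta_l}\bF\ra
+\sum_{j\le n}\sum_{s\ge1}\frac{(-1)^s}{s!}\cN^s_{l,j}(F_j',F_j)\Big)\\
=\la\bF',R(z_0)XR(z_0)\bF\ra+O\big(\eps(\eta)[F][F']\big).
\end{multline}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{key} and Proposition~\ref{decomp}]
Fix $E_*$. We use downward induction on $n$, simultaneously for all
parameters with $E_0<E_*$. If $\Sigma_0+nm\ge E_*+1$, then $H_n\ge E+1$
and $\|D_\eta\|\le C\eta$. So the theorem, the formula in
Lemma~\ref{split}(b) and the proposition (with $X=0$) hold uniformly for
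all such $n$. Finitely many levels remain. We normalize $[F]=[F']=1$.

\medskip\noindent
\emph{Step 1. The proposition at level $n$ implies the theorem at level
$n$.} By polarization we may take $F'=F$. Let $K=|\log\eta|^b$ with $b$
arbitrary. For $|q|\le K\eta$ and $z$ in the disc
$|z-E-\frac32i\eta|\le\eta$ put
\[
\mathcal V(q,z)=\la\bF,V(P+q,z)\bF\ra .
\]
We claim that
\begin{equation}\label{const}
|\mathcal V(q,z)-\mathcal V(0,z)|\le\eps(\eta).
\end{equation}
Apply \eqref{identity} with $z_0=z$, total momentum $P+q$, centre $P_*=P$
and an exponent $\alpha'\in(\alpha,\frac2{d-1})$. The terms
$\la\bF,D_{\eta_l}\bF\ra$ sum to
$\mathcal V(q,z)-\mathcal V(q,z_L)$. By \eqref{twist} the error is
$O(K^2\eps(\eta))$, which is negligible. We check that the other terms
hardly depend on $q$.

By Lemma~\ref{slow}, the term with $X$ varies by $O(Ke^{CM^2}\eta^c)$. By
\eqref{twist2}, $\mathcal V(q,z_L)$ varies by $O(K\eta/\eta_L)$. The term
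$\cN^s_{l,j}$ vanishes if $2\eta_l^{\alpha'}\le\eta^\alpha$, because $F$
is regular and $ZA^s=ZA^sZ$. For the other $l$ we have
$\eta_l\ge\eta^{1-c}$. The source $ZA^sF_j$ does not depend on $q$, and
by Lemma~\ref{split}(a) its norm at $(P,z_l)$ is at most $C[F^s]$. So
$\cN^s_{l,j}$ varies by $O(K\eta^c[F^s]^2)$, again by \eqref{twist2}.
Summing with \eqref{sumFs} proves \eqref{const}.

The function $q\mapsto\Im\la\bF,R(P+q,z)\bF\ra$ is non-negative, is at
most $C\eta$ at $q=0$, and has gradient $-\Im\mathcal V(q,z)$. Hence
\[
0\le C\eta-q\cdot\Im\mathcal V(0,z)+|q|\eps(\eta)\qquad
\text{for }|q|\le K\eta .
\]
It follows that $|\Im\mathcal V(0,z)|\le C/K+\eps(\eta)$ on the disc. As
$\mathcal V(0,\cdot)$ is holomorphic, the Borel--Carath\'eodory
inequality gives a bound of the same form for
$\mathcal V(0,E+i\eta)-\mathcal V(0,E+2i\eta)$. Since $b$ is arbitrary,
this proves the theorem at level $n$.

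\medskip
Now assume that both statements hold at all levels above $n$. Let $F,F'$
be arbitrary sources of level $n$, and put $\Phi=R(z_0)\bF$ and
$\Psi=R(\bar z_0)\bF'$.

\medskip\noindent
\emph{Step 2. For $0\le l<L$ there is a symbol $Y_l$, independent of $P$
and the sources, with $\|Y_l\|_\fW\le e^{CM^2}$ and}
\begin{equation}\label{Y}
\sum_{s\ge0}\frac{(-1)^s}{s!}\cN^s_{l,n+1}(\Psi,\Phi)
=\la\Psi,Y_l\Phi\ra+O(\eps(\eta_l))\qquad(\text{centre }P).
\end{equation}
Let $Z$ have radius $2\eta_l^\alpha$ and centre $P$. Put $f=Z\Phi$ and
$f'=Z\Psi$. The left-hand side is unchanged if $(\Psi,\Phi)$ is replaced
by $(f',f)$. By Lemma~\ref{Z} and \eqref{small}, the vector
\[
e=(H_n-z_0)f=Z\bF+[H_n,Z]\Phi
\]
satisfies $\|e\|_{(1)}\le C\eta_l^{1+c}$. Write $\mathsf G=G_{n+1}$ and
$R_l=R(z_l)$. By \eqref{pull},
\begin{equation}\label{RGR}
R_l\mathsf G=R_lA(H_n-z_l)-A,\qquad R_l\mathsf GR_l=R_lA-AR_l .
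\end{equation}
So the source $(0,\dots,0,f)$ of level $n+1$ has bounded norm at $z_l$.
The same holds for $f'$, with conjugate spectral parameters.

Apply the proposition to these two sources at the scales $\eta_l$ and
$\eta_{l+1}$, with a common last scale, and subtract. Only the summand
with scale $\eta_l$ remains. So the left-hand side of \eqref{Y} equals
\[
\la f',Y'f\ra+O(\eps(\eta_l)),\qquad
Y'=\mathsf G^*\big(R_lX'R_l-R_{l+1}X''R_{l+1}\big)\mathsf G,
\]
with symbols $X',X''$ of norm at most $\exp(C|\log\eta_l|^{2/3})$. The
operator $Y'$ is of the form \eqref{action} and covariant. Write the two
resolvents as integrals over times $a,b\ge0$. By \eqref{plancherel} below,
\[
\|\mathsf G^*R_lX'R_l\mathsf G\|_\HS
\le C\iiint\la a+b+\tau\ra^{-d/2}\|X'_\tau\|_\HS\,da\,db\,d\mu(\tau)
\le C\|X'\|_\HS ,
\]
and likewise for $X''$.

To control the op-norm as well, we insert
\[
\Pi=(z_0-z_l)R_l\Pi_0,\qquad
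\Pi_0=\one(|p|\le\Lambda')\,\one(H(p)\le E_0+1).
\]
We have $f-\Pi f=(1-\Pi_0)f+R_l\Pi_0e$ and $\|(1-\Pi_0)f\|\le\|e\|$.
Since $A\Pi_0$ is bounded, \eqref{RGR} gives
$\|R_l\mathsf G(f-\Pi f)\|\le C\eta_l^c$. In the same way
$\|R_l^*\mathsf G(f'-\Pi^*f')\|\le C\eta_l^c$. Hence \eqref{Y} holds with
$Y_l=Z\Pi Y'\Pi Z$.

Finally, $\|\Pi\|_\op\le1$. By \eqref{RGR} and its adjoint version,
$R_l\mathsf G\Pi$ and $\Pi\mathsf G^*R_l$ have bounded op-norm. The same
is true with $R_{l+1}=(1+i\eta_lR_{l+1})R_l$ in place of $R_l$. Thus
$\|Y_l\|_\fW\le C(\|X'\|_\fW+\|X''\|_\fW)$.

\medskip\noindent
\emph{Step 3. The proposition at level $n$.} Apply Lemma~\ref{split}(b)
to the sources \eqref{Fs} with $s\ge1$. Use the centre $P_*$ for $j\le n$
and the centre $P$ for $j>n$. The $s$ terms with $j>n$ are equal, so
\[
\la\bF'^s,D_{\eta_l}\bF^s\ra=\sum_{j\le n}\cN^s_{l,j}(F'_j,F_j)
+s\,\cN^{s-1}_{l,n+1}(\Psi,\Phi)+O\big(\eps(\eta_l)[F^s][F'^s]\big),
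\]
uniformly in $s$. Insert this into Lemma~\ref{connected} and use
\eqref{sumFs} and \eqref{Y}. We obtain \eqref{identity} with
$X=X^0+\sum_{l<L}Y_l$.
\end{proof}

\section{Propagation estimates}\label{propagation}

From now on we only use sources of level one, which are vectors in $\cF$.
Let $w_0(\tau)=e^{-\tau}(1-e^{-\tau})^2(2+e^{-\tau})$ and
\begin{align*}
S_\eta(x)&=\frac2{x-i\eta}-\frac3{x-2i\eta}+\frac1{x-4i\eta}\\
&=\frac{-6\eta^2}{(x-i\eta)(x-2i\eta)(x-4i\eta)}
=i\int_0^\infty w_0(\eta\tau)e^{-i\tau x}d\tau .
\end{align*}
The next proposition says that a boson with momentum in the support of
$\chi$ is not reabsorbed after a long flight.

\begin{proposition}\label{noreturn}
If $F,F'\in\cF$ are regular at scale $\eta$, then
\[
|\la G_1F',S_\eta(H_1-E)G_1F\ra|\le\eta\,\eps(\eta)[F][F'].
\]
\end{proposition}

\begin{proof}
Take $F'=F$ with $[F]=1$. Put $Q=|\log\eta|^b\eta$ and
$J(q)=\la G_1F,S_\eta(H_1(P+q)-E)G_1F\ra$. The gradient of $J$ is the
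form of $D_{2\eta}-2D_\eta$ at $P+q$. Theorem~\ref{key}, with a larger
exponent $\alpha$, and \eqref{twist} show that
$|J(q)-J(0)|\le\eta\eps(\eta)$ for $|q|\le Q$.

We average over $q$. Let $\varphi\in C_0^\infty(\{|u|<1\})$ have integral
one. After a shift of $k$,
\begin{gather*}
\int\varphi(u)J(Qu)\,du
=\int\la F,\sigma_k\big(H(P-k)+\omega(k)-E\big)F\ra\,dk,\\
\sigma_k(x)=\int\varphi(u)|g(k+Qu)|^2
S_\eta\big(x+\omega(k+Qu)-\omega(k)\big)\,du .
\end{gather*}
Only $k$ in a fixed compact subset of $\RR^d\setminus\{0\}$ contribute.
We claim that
\[
|\sigma_k(x)|\le C\frac{\eta^2}Q\,\frac{|g(k)|^2+Q^2}{x^2+Q^2}.
\]
The function $|g(k+Qu)|^2$ and its $u$-derivatives are
$O(|g(k)|^2+Q^2)$. For $|x|\ge2Q$ the claim therefore follows from
$|S_\eta(x)|\le6\eta^2|x|^{-3}$. For $|x|\le2Q$ use the time integral for
$S_\eta$. Since $\nabla\omega(k)\ne0$, integration by parts in $u$ gains
a factor $\la Q\tau\ra^{-4}$, and
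$\int(\eta\tau)^2\la Q\tau\ra^{-4}d\tau\le C\eta^2Q^{-3}$. This proves
the claim.

The average of $J$ is thus at most
$C\eta^2Q^{-1}[F]^2=C\eta|\log\eta|^{-b}$, and $b$ is arbitrary.
\end{proof}

In the rest of this section and in Section~\ref{vacua} we fix $P\ne0$ and
write $H$ for $H(P)$. For $\psi\in\cF$ of bounded energy put
$\psi_t=e^{-itH}\psi$ and $\Xi(t)=e^{itH_1}A_\chi\psi_t$.

\begin{proposition}\label{top}
Let $\theta\in C_0^\infty(\RR)$ and $0<a<a'$. Then
\[
\lim_{T\to\infty}\ \sup_{t\ge a'T}
\big|\la\Xi(t)-\Xi(a'T),\theta(H_1)(\Xi(aT)-\Xi(0))\ra\big|=0 .
\]
\end{proposition}

\begin{proof}
By density we may assume $\psi=\varphi(H)\psi^0$, where
$\varphi\in C_0^\infty(\RR)$ and $\psi^0$ has finitely many components,
all bounded and compactly supported. Since $P\ne0$, we have
$\|Z\psi^0\|\le C\delta^{d/2}$. Lemma~\ref{Z}(c) and Duhamel's formula
give $\|Z\psi_t\|\le C(1+t)\delta^{d/2}$.

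By \eqref{pull}, $\Xi'(t)=-ie^{itH_1}G_1\psi_t$. Cut $[a'T,t]$ at the
points $2^la'T$. It then suffices to prove
\begin{equation}\label{two}
\Big|\Big\la\int_{I'}e^{itH_1}G_1\psi_t\,dt,\ \theta(H_1)
\int_Ie^{itH_1}G_1\psi_t\,dt\Big\ra\Big|\le\eps(\eta)
\end{equation}
for intervals $I,I'\subset[0,1/\eta]$ with
$\inf I'-\sup I\ge c_0/\eta$, where $c_0>0$ is fixed.

For any path $f(t)$, \eqref{pull} gives
\begin{equation}\label{path}
\Big\|\int_Ie^{itH_1}G_1f(t)\,dt\Big\|\le
C\sup_{t\in I}\big(\|f(t)\|_{(1)}
+\eta^{-1}\|(i\partial_t-H)f(t)\|_{(1)}\big).
\end{equation}
Take the radius $\delta=\eta^\alpha$. For $f(t)=Z\psi_t$ the right-hand
side is $O(\eta^c)$, by \eqref{small} and
$\|Z\psi_t\|_{(1)}^2\le\|Z\psi_t\|\|\psi_t\|_{(2)}$. So we may replace
$\psi_t$ by $f(t)=(1-Z)\psi_t$ in \eqref{two}.

The source $F(E)=\int_Ie^{itE}f(t)\,dt$ is regular, and
$R(E+i\eta)G_1F(E)$ is the Fourier transform of
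\[
ie^{-\eta t}e^{-itH_1}\int_{I\cap[0,t]}e^{isH_1}G_1e^{\eta s}f(s)\,ds,
\qquad t\ge0 .
\]
Hence $\int[F(E)]^2dE\le C/\eta$, by \eqref{path} and Plancherel's
theorem. Define $F'(E)$ in the same way from $I'$.

Choose $w\in C_0^\infty(0,\infty)$ equal to one on $[c_0,1]$, and write
$w(\tau)=w_0(\tau)\int\beta(\nu)e^{i\nu\tau}d\nu$ with a Schwartz
function $\beta$. The scalar product in \eqref{two} equals
\[
\frac1{2\pi i}\iint\beta(\nu)\,
\la G_1F'(E),\theta(H_1)S_\eta(H_1-E-\nu\eta)G_1F(E)\ra\,d\nu\,dE .
\]
Replacing $\theta(H_1)$ by $\theta(E+\nu\eta)$ changes the inner scalar
product by $O(\eta^2\la\nu\ra^2[F][F'])$. After this replacement
Proposition~\ref{noreturn} bounds it by
$\eta\eps(\eta)\la\nu\ra^2[F][F']$. Integration gives \eqref{two}.
\end{proof}

\begin{definition}
A vector $\psi\in\cF$ of bounded energy is a \emph{fiber vacuum} if
$T^{-1}\int_0^Te^{itH_1}A\psi_t\,dt\to0$ weakly as $T\to\infty$.
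\end{definition}

Let $\psi$ be a normalized fiber vacuum. Fix a real
$u\in C_0^\infty(1,2)$ with $\int u^2=1$ and set
\[
f(E)=(2\pi T)^{-1/2}\int u(t/T)e^{itE}\psi_t\,dt,\qquad
\cL=H_1-E,\qquad\Phi=A_\chi f .
\]
Norms of these functions are taken in $L^2(dE)$. We have
$\|f\|_{(\lambda)}\le C$ and $\|(H-E)f\|_{(\lambda)}\le C/T$. The part of
$f$ outside a fixed compact interval of energies is $O(1/T)$, and we
discard it. By \eqref{pull},
\begin{equation}\label{Leq}
\cL A_\chi f=A_\chi(H-E)f-G_1f .
\end{equation}

\begin{proposition}\label{far}
$\displaystyle\lim_{\eta\to0}\limsup_{T\to\infty}
\|\one(|\cL|\le\eta)\Phi\|=0$.
\end{proposition}

\begin{proof}
Let $\varphi\in C_0^\infty(-2,2)$ be even, non-increasing in $|x|$, and
equal to one on $[-1,1]$. Put $\Phi_{\le\eta}=\varphi(\cL/\eta)\Phi$ and
$\Phi_\eta=\Phi_{\le\eta}-\Phi_{\le\eta/2}$. A subscript on $Z$ or
$\tilde Z$ now denotes the radius.

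\medskip\noindent
\emph{Step 1. $\|\Phi_{\le K/T}\|\to0$ as $T\to\infty$, for each $K$.}
For a suitable $\theta\in C_0^\infty(\RR)$ and a bounded even real
function $\kappa$, Plancherel's theorem gives
\[
\|\Phi_{\le K/T}\|^2=2\Re\iint_{a<a'}\kappa(a'-a)u(a)u(a')
\la\Xi(a'T),\theta(H_1)\Xi(aT)\ra\,da\,da'+o(1).
\]
Taking the Ces\`aro limit in $t$ in Proposition~\ref{top} removes
$\Xi(t)$. So we may replace $\Xi(aT)$ by $\Xi(0)$ in the integral. The
result tends to zero because $\psi$ is a fiber vacuum.

\medskip\noindent
\emph{Step 2. For $\eta\ge1/T$,}
\begin{equation}\label{LP}
\|(1-\tilde Z_{\eta^\alpha})\Phi_\eta\|\le\eps(\eta)+C(T\eta)^{-1/2}.
\end{equation}
Let $f^\circ=(1-Z_{\eta^\alpha})f$ and
$\eta_-=\max(1/T,\eta^{\alpha d/2})$. Then
$\|(H-E)f^\circ\|_{(\lambda)}\le C\eta_-$. By \eqref{Leq} for $f^\circ$,
this is a regular source with bounded norm in $L^2(dE)$ at every scale
$\zeta\in[\eta_-,\eta]$. The function
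\[
\gamma(\zeta)=6\zeta^3\|(\cL-i\zeta)^{-1}(\cL-2i\zeta)^{-1}G_1f^\circ\|^2
\]
satisfies $\gamma(\zeta)\le C\zeta$ there. Proposition~\ref{noreturn}
gives
\[
|\gamma(\zeta)-\gamma(2\zeta)|
=|\Im\la G_1f^\circ,S_\zeta(\cL)G_1f^\circ\ra|\le\zeta\eps(\zeta).
\]
Summing over dyadic $\zeta$ we get
$\gamma(\eta)\le C\eta_-+\eta\eps(\eta)$. By \eqref{Leq}, the part of
$A_\chi f^\circ=(1-\tilde Z_{\eta^\alpha})\Phi$ with
$\eta/2\le|\cL|\le2\eta$ has norm at most
$C\eta_-/\eta+C(\gamma(\eta)/\eta)^{1/2}$. Now \eqref{LP} follows from
Lemma~\ref{Z}(c).

\medskip\noindent
\emph{Step 3. $\lim_{\delta\to0}\limsup_{T\to\infty}\|Z_\delta f\|=0$.}
Choose $1<\beta<\alpha d/2$ and put
\[
\delta_l=\delta^{\beta^l},\qquad
\Theta_l=Z_{\delta_l}(1-\tilde Z_{\delta_{l+1}})\Phi,\qquad
\Theta_{\ge l}=\sum_{l'\ge l}\Theta_{l'},\qquad\Theta=\Theta_{\ge0}.
\]
The projections defining the $\Theta_l$ are mutually orthogonal, so
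$\|\Theta\|^2=\la\Theta,\Phi\ra$. By \eqref{Leq} and Lemma~\ref{Z},
\begin{equation}\label{LTheta}
\|\cL\Theta_{\ge l}\|\le C(\delta_l^{d/2}+1/T).
\end{equation}
Given $\eta\ge1/T$, let $l$ be the least index with
$\delta_{l+1}<\eta^\alpha$. Then $\tilde Z_{\eta^\alpha}$ annihilates
$\Theta-\Theta_{\ge l}$, and $\delta_l^{d/2}\le\eta^{1+c}$. So \eqref{LP}
and \eqref{LTheta} give
$|\la\Theta,\Phi_\eta\ra|\le\eps(\eta)+C(T\eta)^{-1/2}$.

Sum this over dyadic $\eta$ between $K/T$ and a small $\eta_*$. Use
Step~1 below this range and \eqref{LTheta} above it. Letting $T$ and then
$K$ tend to infinity, we get
\[
\limsup_{T\to\infty}\|\Theta\|^2\le\eps(\eta_*)+C\delta^{d/2}/\eta_* .
\]
Thus the left-hand side tends to zero with $\delta$, for every $\chi$.

Now let $\delta<|P|/2$ and consider a configuration in the range of
$Z_{\delta_l}-Z_{\delta_{l+1}}$ with $H_\ph\le B$. Some set of its bosons
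has total momentum within $\delta_l$ of $P$. One of them has
$m|P|/(2B)\le|k|\le B$. Annihilating it leads into the range of
$Z_{\delta_l}(1-\tilde Z_{\delta_{l+1}})$. If $\chi=1$ on this shell, we
conclude that $\|\Theta\|\ge\|\one(H_\ph\le B)Z_\delta f\|$. Here we used
that $Z_{\delta_l}\to0$ strongly. Since
$\|\one(H_\ph>B)f\|\le CB^{-1/2}$, Step~3 follows.

\medskip\noindent
\emph{Step 4.} Let $Z$ and $\tilde Z$ have radius $\eta^\alpha$. Then
\[
\|\Phi_{\le\eta}\|^2\le\la\Phi,\Phi_{\le\eta}\ra
\le C\|\tilde Z\Phi\|+C\|(1-\tilde Z)\Phi_{\le\eta}\|.
\]
By Steps 1 and 2 the upper limit of the last term as $T\to\infty$ is at
most $\eps(\eta)$. Step~3 applies to the other term, because
$\|\tilde Z\Phi\|^2\le\|N^{1/2}Zf\|^2\le C\|Zf\|$.
\end{proof}

\section{Asymptotic vacua}\label{vacua}

By Proposition~\ref{far}, a boson far from the electron in a fiber vacuum
has momentum close to zero, and hence energy close to $m$. A compactness
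argument of RAGE type now confines the total energy to a countable set.

\begin{theorem}\label{fiber}
Let $P\ne0$ and let $\psi\in\cF$ have bounded energy. The following are
equivalent: \textup{(i)} $\psi$ lies in the pure point subspace of
$H(P)$; \textup{(ii)} $\psi$ lies in the singular subspace of $H(P)$;
\textup{(iii)} $\psi$ is a fiber vacuum.
\end{theorem}

\begin{proof}
Clearly (i) implies (ii).

\medskip\noindent
\emph{(ii) implies (iii).} We first show that $H_1(P)$ is purely
absolutely continuous. The operators $H(p)$ with $|p|=r$ are unitarily
equivalent. Let $\mu_r$ be a finite measure with the same null sets as
their spectral resolution. For $r>0$ the function $\omega(P-p)$ has an
absolutely continuous distribution on the sphere $|p|=r$. If $B$ is a
Lebesgue null set, Fubini's theorem therefore gives
$\mu_r(B-\omega(P-p))=0$ for almost all $p$ on the sphere. Hence
$\one_B(H_1)=0$.

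The operators $T^{-1}\int_0^Te^{itH_1}Ae^{-itH}\one(H\le E_0)\,dt$ are
uniformly bounded. Each weak limit point intertwines $H$ and $H_1$, so it
vanishes on the singular subspace. This proves (iii).

\medskip\noindent
\emph{(iii) implies (i).} The fiber vacua of energy at most $E_0$ form a
closed subspace which reduces $H$. If the claim fails, there is a
normalized fiber vacuum $\psi$ with spectral support in a compact set $J$
disjoint from the countable set $\sigma_{\rm pp}(H)+m\mathbb N_0$.
Consider the density matrices
$\rho_T=\int u(a)^2|\psi_{aT}\ra\la\psi_{aT}|\,da$. They satisfy
$[e^{isH},\rho_T]\to0$ in trace norm, and
$\Tr\rho_T\dG(b)=\la Af,bAf\ra+o(1)$ for bounded operators $b$ on $\fh$.

By \eqref{Leq},
\[
A_\chi f=-(\cL-i\eta)^{-1}G_1f-i\eta(\cL-i\eta)^{-1}A_\chi f
+O\big((T\eta)^{-1}\big).
\]
By Proposition~\ref{far} the second term is small if $\eta$ is small and
then $T$ is large. For fixed $\eta$, the first term has fixed compact
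support in $k$, and its $k$-gradient is bounded in norm uniformly in $T$.
By Rellich's theorem, $\limsup_T\|(1-\pi)A_\chi f\|$ is arbitrarily small
for suitable finite rank projections $\pi$ on $\fh$.

The measures $\nu_T(B)=\Tr\rho_T\dG(\one_B)$ on $\RR^d$ are tight. Pass
to a sequence of $T$ along which they converge weakly to some $\nu$.
Choose $\kappa_T\to0$ so slowly that
$\nu_T(|k|\le\kappa_T)\to\nu(\{0\})$. Then
$\limsup_T\nu_T(\kappa_T<|k|\le\kappa)\to0$ as $\kappa\to0$. Consequently
\begin{equation}\label{tight}
\inf_\pi\limsup_T\|(1-\pi)\one(|k|>\kappa_T)Af\|=0 .
\end{equation}

Let $U_T:\cF\to\cF\otimes\cF$ be the isometry which puts the bosons with
$|k|>\kappa_T$ into the first factor and the others into the second. Let
$\rho_{T,n}$ be the partial trace of $U_T\rho_TU_T^*$ over the $n$-boson
sector of the second factor. Recall that $1-\Gamma(\pi)\le\dG(1-\pi)$ and
$\Tr\rho_TN\le C$. With \eqref{tight} this shows that, for some $n$, a
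subsequence of $\rho_{T,n}$ converges in trace norm to a non-zero $\rho$.

Since $\kappa_T\to0$, the bosons in the second factor decouple and carry
no momentum in the limit:
\[
\big\|\big(U_TH-(H\otimes1+m\otimes N)U_T\big)\one(H\le E_0)\big\|\to0 .
\]
It follows that $\rho$ commutes with $e^{isH}$, and that
$\varphi(H+nm)\rho=0$ for all $\varphi\in C_0^\infty(\RR\setminus J)$. A
non-zero eigenvalue of $\rho$ has a finite-dimensional eigenspace, which
is invariant under $e^{isH}$. So $H$ has an eigenvalue in $J-nm$. This
contradicts the choice of $J$.
\end{proof}

The equivalence of (i) and (ii) proves Theorem~\ref{nosc}.

\section{Wave operators and asymptotic completeness}\label{wave}

We return to the full Hamiltonian $H$. The construction of asymptotic
fields and the proof of their Fock property follow the scheme of
\cite{HK,DG}.

\begin{proof}[Proof of Theorem~\ref{main}]
We treat $t\to+\infty$. The other limit follows by complex conjugation in
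the fibers, which replaces $G$ by $\bar G$. Let $\mathcal D\subset\cH$ be
the space of vectors of bounded energy. Put $h_t=e^{-it\omega}h$ and
$a_t^\#(h)=e^{itH}a^\#(h_t)e^{-itH}$. On $\mathcal D$,
\[
\partial_ta_t^*(h)=ie^{itH}\la G_y,h_t\ra e^{-itH}.
\]
For Schwartz $h$ this is $O(\la t\ra^{-d/2})$ in norm, by \eqref{disp}.
By density and Lemma~\ref{energy}, the limits $a_+^\#(h)$ exist on
$\mathcal D$ for all $h\in\fh$. They satisfy the canonical commutation
relations.

Let $H^{(1)}=H+\omega$ on $\cH\otimes\fh$. For $\psi\in\mathcal D$ the
vectors $e^{itH^{(1)}}Ae^{-itH}\psi$ converge weakly to a vector
$A_+\psi$ with $\la\psi'\otimes h,A_+\psi\ra=\la\psi',a_+(h)\psi\ra$. The
map $A_+$ intertwines energy and momentum. So $a_+(h)$ lowers the energy
by at least $m$, and $a_+^*(h)$ preserves $\mathcal D$ if $h$ has compact
support.

Let $\mathcal K$ be the closure of $\ker A_+$. By the commutation
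relations,
\[
W^+\big(\psi\otimes a^*(h_1)\cdots a^*(h_n)|0\ra\big)
=a_+^*(h_1)\cdots a_+^*(h_n)\psi
\]
defines an isometry $\mathcal K\otimes\cF\to\cH$ which intertwines energy
and momentum. The orthogonal complement $\mathcal R$ of its range reduces
$H$, and $a_+(h)$ maps $\mathcal R\cap\mathcal D$ into $\mathcal R$. A
vector in $\mathcal R$ with energy below
$\inf\sigma(H|_{\mathcal R})+m/2$ is therefore annihilated by all
$a_+(h)$. It lies in $\mathcal K\cap\mathcal R=\{0\}$. Hence
$\mathcal R=\{0\}$, and $W^+$ is unitary.

Next we show that $\mathcal K=\cH_\bnd$. For $\psi\in\mathcal D$, the
fibers of $e^{itH^{(1)}}Ae^{-itH}\psi$ are
$\Xi_P(t)=e^{itH_1(P)}Ae^{-itH(P)}\psi(P)$. Let $\psi^0\in\cF$ and
$h\in C_0^\infty(\RR^d)$. Choose $\psi'\in\cH$ whose fibers equal
$\psi^0$ on a large ball. Then the fibers of $\psi'\otimes h$ equal
$\psi^0\otimes h$ for $|P|\le\Lambda$, and
\[
\int_{|P|\le\Lambda}|\partial_t\la\psi^0\otimes h,\Xi_P(t)\ra|\,dP
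\le\|\la G_y,h_t\ra e^{-itH}\psi'\|\,\|\psi\|\le C\la t\ra^{-d/2}.
\]
Using a countable total set of vectors $\psi^0\otimes h$, we see that
$\Xi_P(t)$ converges weakly to $(A_+\psi)(P)$ for almost every $P$. Thus
$A_+\psi=0$ if and only if almost every $\psi(P)$ is a fiber vacuum. By
Theorem~\ref{fiber} this means $\psi\in\cH_\bnd$.

It remains to identify $W^+$ with the limit in the theorem. Let
$\psi\in\mathcal D$ and let $h$ have compact support. The vector
$e^{-itH}(a_t^*(h)-a_+^*(h))\psi$ tends to zero and is bounded in every
norm $\|\cdot\|_{(\lambda)}$. So it tends to zero in each of these norms.
By telescoping,
$a_t^*(h_1)\cdots a_t^*(h_n)\psi\to a_+^*(h_1)\cdots a_+^*(h_n)\psi$ for
compactly supported $h_j$. This is the required convergence on product
vectors. It extends to all vectors of bounded energy, because
$I\one(H^{\rm ex}\le E_0)$ is bounded by Lemma~\ref{energy}.
\end{proof}

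\appendix

\section{Energy bounds}\label{appA}

\begin{proof}[Proof of Lemma~\ref{energy}]
Let $w=e^{\lambda\min(N,B)}$ and $\Upsilon=(\Hf_n+1)^{1/2}$. The operator
$w\phi(G)w^{-1}(N+1)^{-1/2}$ is bounded uniformly in $B$, and
$mN\le\Hf_n$. Therefore, for any $\epsilon>0$,
\[
\Re\la w\Phi,w(H_n-z)\Phi\ra\ge\tfrac12\|\Upsilon w\Phi\|^2-C\|w\Phi\|^2,
\qquad\|w\Phi\|\le\epsilon\|\Upsilon w\Phi\|+C_\epsilon\|\Phi\|.
\]
Hence $\|\Upsilon w\Phi\|\le C(\|\Phi\|+\|w(H_n-z)\Phi\|)$. For $n=0$ and
$\Pi=\one(H(P)\le E_0)$ this gives
$\|\Upsilon w\Pi\|\le C(1+\|w\Pi\|)$, because $H(P)\Pi=\Pi H(P)\Pi$ is
bounded. The second inequality above then yields $\|w\Pi\|\le C$. Let
$B\to\infty$.
\end{proof}

\section{Estimates for Hilbert--Schmidt symbols}\label{appB}

\subsection{The connected part}

\begin{proof}[Proof of Lemma~\ref{connected}]
Let $[F]=[F']=1$, $\Phi=R(z_0)\bF$ and $\Psi=R(\bar z_0)\bF'$. The sum
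over $l$ telescopes, and the left-hand side equals
\[
\sum_s\frac{(-1)^s}{s!}\la A^s\Psi,(v-UvU)A^s\Phi\ra,\qquad
U=1+(z_L-z_0)R(z_L)=\int e^{ia(E-H_{n+s})}d\varrho(a).
\]
Here $d\varrho=\delta_0-(\eta_L-\eta)e^{-\eta_La}da$ on $[0,\infty)$. The
operator $U$ is uniformly bounded on the form domain of $H_{n+s}$.

We make three changes, each controlled by Lemma~\ref{energy}. First we
restrict to $|P-\sum_{j\le n}k_j|\le\Lambda'$. Outside this set
$U-1=O(\eta_L)$, so the error is $O(\eta_L)$. Second, we replace $v$ by
$\tilde v=v\one(|v|\le1/\eta_L)$. Since
$|v-\tilde v|\le C\eta_L\Hf_{n+s}$, the error is $O(\eta_L)$. Third, we
project $\Phi$ and $\Psi$ onto $N\le M$, with error $O(e^{-M})$.

For a bounded family $Y(p)$ and $\tau\ge0$ define, as a form on finite
particle vectors,
\[
\cC_\tau Y(p)=\sum_s\frac{(-1)^s}{s!}(A^s)^*
e^{-i\tau\sum\omega(k_j)}\,Y\big(p-\textstyle\sum k_j\big)A^s .
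\]
After the three changes the expression is $\la\Psi,X^0\Phi\ra$, where
$X^0$ is the restriction to $|p|\le\Lambda'$ and $N\le M$ of
\[
\cC_0\tilde v-\iint e^{i(a+b)E}\,
\cC_{a+b}\big(e^{-iaH}\tilde ve^{-ibH}\big)\,d\varrho(a)\,d\varrho(b).
\]
This function is covariant, and it remains to bound its norm.

Call a \emph{word} of duration $\tau$ any product of one factor
$\tilde v(p-\kappa)$ and factors $e^{-i\tau_iH(p-\kappa_i)}$, where
$\tau_i\ge0$ and $\sum\tau_i=\tau$. A word has norm at most $1/\eta_L$.
The commutation relations give
\[
a(k)\,\cC_\tau Y=\cC_\tau Y_k,\qquad
Y_k(p)=a(k)Y(p)-e^{-i\tau\omega(k)}Y(p-k)a(k).
\]
We have $a(k)\tilde v(p)=\tilde v(p-k)a(k)$, and the pull-through formula
gives
\begin{multline*}
a(k)e^{-itH(p)}-e^{-it(H(p-k)+\omega(k))}a(k)\\
=-iG(k)\int_0^te^{-i(t-s)(H(p-k)+\omega(k))}e^{-isH(p)}ds .
\end{multline*}
So if $Y$ is a word of duration $\tau$, then $Y_k$ is $G(k)$ times an
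integral of such words against a measure of total variation at most
$\tau$. The same holds for $(\cC_\tau Y)a^*(k)$, with $\overline{G(k)}$.
Finally $\la0|\cC_\tau Y|0\ra=\la0|Y|0\ra$. By iteration,
\[
\big|\la0|a(k_1)\cdots a(k_r)(\cC_\tau Y)
a^*(k_1')\cdots a^*(k'_{r'})|0\ra\big|
\le\eta_L^{-1}\tau^{r+r'}\prod|G(k_i)|\prod|G(k'_i)| .
\]
On $N\le M$ the Hilbert--Schmidt norm of $\cC_\tau Y(p)$ is therefore at
most $\eta_L^{-1}(C(1+\tau))^{2M}$, uniformly in $p$. Integration against
$|\varrho|\otimes|\varrho|$ gives
$\|X^0\|_\fW\le(CM/\eta_L)^{4M+1}\le e^{CM^2}$.
\end{proof}

\subsection{Dependence on the total momentum}

Let $w$ be a Hilbert space valued function on $\RR^d$ whose norm is
radial. Integrating the radial derivative of $\|w\|^2$ gives the
inequality of Strauss \cite{St},
\begin{equation}\label{strauss}
|x|^{d-1}\|w(x)\|^2\le C\|w\|_{L^2}\|\nabla w\|_{L^2}.
\end{equation}
Let $u(p)=\int e^{ip\cdot x}\hat u(x)\,dx$ be covariant and supported in
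$|p|\le\Lambda'$, with $\|u\|_\HS<\infty$. The Hilbert--Schmidt norm of
$\hat u(x)$ is radial. Since $(d-1)/2\ge3$, \eqref{strauss} gives
\begin{equation}\label{decay}
\sup_x\la x\ra^3\|\hat u(x)\|\le C\|u\|_\HS .
\end{equation}
For $t\in\RR$ consider the operators
$T_{ij}(P)=G_i^*e^{-it\sum\omega(k_l)}u(P-\sum k_l)G_j$.

Let $i\ne j$. Inserting the Fourier representation of $u$, we get
\[
\la F',T_{ij}(P)F\ra=\int e^{iP\cdot x}\la f'(x),\hat u(x)f(x)\ra\,dx .
\]
Up to phases, $f$ is the Fourier transform in $k_i$ of $F$ times a
bounded function, and $f'$ is obtained from $F'$ and $k_j$ in the same
way. Plancherel's theorem and \eqref{decay} give
\begin{equation}\label{off}
\|\nabla_P^3T_{ij}(P)\|\le C\|u\|_\HS\qquad(i\ne j).
\end{equation}

For $i=j$, the operator $T_{jj}(P)$ equals
$\cM_tu(P-\sum_{l\ne j}k_l)$ up to a phase independent of $P$. Here
\[
\cM_tu(p)=\int|G(k)|^2e^{-it\omega(k)}u(p-k)\,dk,
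\]
with $g$ in place of $G$ if $j=1$. By Plancherel's theorem and
\eqref{disp},
\begin{equation}\label{plancherel}
\|\nabla^l\cM_tu\|_\HS\le C\la t\ra^{l-d/2}\|u\|_\HS .
\end{equation}
Applying \eqref{strauss} to $\nabla^2\cM_tu$ and using $d\ge7$ again, we
get
\begin{equation}\label{diag}
\|\nabla^2\cM_tu(p)\|\le C|p|^{-(d-1)/2}\la t\ra^{-1}\|u\|_\HS .
\end{equation}

We also need the averaged bound
\begin{equation}\label{average}
\int_{|q|\le1}\|R(P+q,E\pm i\eta)G_jF\|^2dq\le C\eta^{-1}\|F\|^2 .
\end{equation}
To prove it, fix the variables $k_l$ with $l\ne j$ and put
$P'=P-\sum_{l\ne j}k_l$. Use $p=P'+q-k_j$ in place of $q$ as integration
variable. On the domain of integration
$|G(k_j)|^2\le C\la P'-p\ra^{-d-1}\la k_j\ra^{-d}$. The image of
$\la k\ra^{-d}dk$ under $\omega$ has a bounded density. So the spectral
theorem for $H(p)$ bounds the $k_j$-integral by
$C\eta^{-1}\la P'-p\ra^{-d-1}\|F\|^2$, and \eqref{average} follows.

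\begin{proof}[Proof of Lemma~\ref{slow}]
More generally, let $z,z'\in\{z_0,\bar z_0\}$ and
$h(q)=\la R(z')\bF',XR(z)\bF\ra$ at total momentum $P+q$. We first show
that, for some $c>0$ and $\rho=\eta^{1-c}$,
\begin{equation}\label{hessian}
|\nabla^2h(q)|\le C\rho^{-2}\|X\|_\fW\qquad\text{for }|q|\le\rho .
\end{equation}
Write the resolvents as time integrals. Then $h$ is an integral of terms
$\la F_i',T_{ij}(P+q)F_j\ra$ against
$e^{-\eta(a+b)}da\,db\,d\mu(\tau)$, up to constant phases. In these terms
$u=e^{\mp iaH}X_\tau e^{\mp ibH}$ and $t=\tau\pm a\pm b$, with
independent signs for $a$ and $b$. Let $h_1$ collect the terms with
$i\ne j$, and $h_2$ the others.

By regularity, $F_j$ vanishes where
$|P-\sum_{l\ne j}k_l|\le\eta^\alpha$. For $|q|\le\eta^\alpha/2$,
\eqref{diag} therefore gives
\[
|\nabla^2h_2(q)|\le C\eta^{-1-\alpha(d-1)/2}|\log\eta|\,\|X\|_\fW .
\]
Here $\alpha(d-1)/2<1$. By \eqref{off} and \eqref{average},
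\[
\sup|\nabla^3h_1|\le C\eta^{-2}\|X\|_\fW,\qquad
\int_{|q|\le1}|h_1|\,dq\le C\eta^{-1}\|X\|_\fW .
\]
Taylor's formula on a ball of radius $r=\eta^{1/(d+3)}$ gives, for
$|q|\le1/2$,
\[
|\nabla^2h_1(q)|\le C\big(r^{-d-2}\eta^{-1}+r\eta^{-2}\big)\|X\|_\fW
=2C\eta^{-2+1/(d+3)}\|X\|_\fW .
\]
This proves \eqref{hessian}.

Next consider the non-negative scalar symbols
\[
B=\int\Big(\sum_aX_{\tau,a}^*X_{\tau,a}\Big)^{1/2}d\mu(\tau),\qquad
B'=\int\Big(\sum_aX_{\tau,a}X_{\tau,a}^*\Big)^{1/2}d\mu(\tau),
\]
where $a$ labels the components of $X$. They do not depend on $E$ and
have norm at most $C\|X\|_\fW$. The function
$b(q)=\la R(z_0)\bF,BR(z_0)\bF\ra$ is non-negative, satisfies
\eqref{hessian}, and has $b(0)\le C\|X\|_\fW$. Hence for $|q|\le\rho$
\[
b(q)\le b(q)+b(-q)\le2b(0)+C\|X\|_\fW\le C\|X\|_\fW .
\]
The same holds for $b'(q)=\la R(\bar z_0)\bF',B'R(\bar z_0)\bF'\ra$. By
polar decomposition and the Cauchy--Schwarz inequality, each component of
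the function $h$ in the lemma is bounded by
$(bb')^{1/2}\le C\|X\|_\fW$ on $|q|\le\rho$. Together with
\eqref{hessian} this gives $|\nabla h|\le C\rho^{-1}\|X\|_\fW$ on
$|q|\le\rho/2$.
\end{proof}

\end{document}
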